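\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Networks of Large Arity that Sort Almost All Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks with $n$ inputs and depth $d$ whose comparators sort $k$ numbers at once. Dobrokhotova-Maikova, Kozachinskiy and Podolskii asked for the least arity $k$ that permits sorting in depth $d$, and found it for $d\le 4$.

We answer this question for all depths, up to lower-order terms in the exponent, for networks that sort almost all permutations or, equivalently, for randomized networks. For constant $d$ the least arity is $n^{2/(d+O(\log d))}$. Whenever $k\to\infty$ and $k=n^{o(1)}$, the optimal depth is $(2+o(1))\log_k n$ and the optimal sum of the arities is $(2+o(1))\,n\log_k n$. Both are twice the information-theoretic bound.

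The depth lower bound comes from a shrinkage theorem with exponent 2 for formulas with arbitrary monotone gates. It also shows that the optimal fan-in of randomized depth-$d$ majority circuits is $n^{2/(d+O(\log d))}$.
\end{abstract}

\section{Introduction}

A comparator network rearranges an array by a sequence of comparisons that is fixed in advance. With binary comparators, depth $O(\log n)$ is enough to sort $n$ numbers~\cite{AKS}, but the leading constant is unknown. Chv\'atal's version of the construction~\cite{Chvatal} gives 1830, and the lower bound of Kahale et al.~\cite{Kahale} gives about $3.27$.

Comparators of arity $k>2$ go back to Knuth~\cite[Problem 5.3.4.54]{Knuth}, and they serve as building blocks for ordinary networks. Counting the possible outcomes shows that the depth is at least $\log_k n$ and the number of comparators is at least $\log n!/\log k!$. Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP} proposed to fix the depth $d$ and minimize the arity. They solved this problem for $d\le4$ and proved that $d\ge2\log_k n-O(1)$ in general. In the other direction, Chv\'atal~\cite{Chvatal} achieves depth $(48+o(1))\log_k n+115$, and there are simple constructions of depth $O(\log_k^2n)$~\cite{PP,DKP2}.

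A standard relaxation is to sort only most of the $n!$ permutations. If the inputs are first shuffled, such a network sorts every array with high probability. For $k=2$, Leighton and Plaxton~\cite{LP} obtained depth about $7.44\log_2n$ in this model. The lower bounds of~\cite{DKP} do not apply to it, since they use inputs tailored to the network.

The same question is studied for circuits that compute majority by threshold gates of fan-in $k$. Kulikov and Podolskii~\cite{KP} showed that randomized circuits of depth 2 have optimal fan-in $n^{2/3+o(1)}$, and asked about larger depth. For general $d$ they gave a lower bound of roughly $n^{14/(7d+6)}$ for circuits that make no errors.

\paragraph*{Our results}
We find the leading constant for networks of large arity that sort almost all inputs. Let $k\to\infty$ and $k=n^{o(1)}$.

First, the optimal depth is $(2+o(1))\log_k n$ (Theorem~\ref{thm:depth}). The construction sorts all but a $1/n$ fraction of the permutations, and the lower bound holds already for networks that sort a third of them. For constant depth $d$, the optimal arity is $n^{2/(d+O(\log d))}$. The same is true of the fan-in of randomized majority circuits (Corollary~\ref{cor:constant}).

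Second, the optimal size, measured as the sum of the arities, is $(2+o(1))\,n\log_k n$ (Theorem~\ref{thm:size}). In particular, every sorting network has at least $(2-o(1))\frac nk\log_k n$ comparators. To our knowledge, this is new even for networks that make no errors.

Third, a formula of depth $n^{o(1)}$ and polynomial size with arbitrary monotone gates of fan-in $k$ shrinks by a factor $p^2n^{o(1)}$ under a $p$-random restriction (Theorem~\ref{thm:shrink}). H\aa stad~\cite{Hastad} proved shrinkage with exponent 2 for De Morgan formulas. For other finite bases of unate gates, with negations allowed, Chockler and Zwick~\cite{CZ} proved that the exponent exceeds 1.

We do not determine the constant for networks that sort every input. Our lower bounds apply to them, but our construction does not. It shows, however, that the constant 2 of~\cite{DKP} cannot be raised for large $k$ by any input distribution chosen independently of the network, if that distribution is to cause an error with probability more than $1/n$.

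\medskip

Section~\ref{sec:tech} contains the definitions, the main idea of the lower bounds and the shrinkage theorem. Section~\ref{sec:depth} deals with depth and Section~\ref{sec:size} with size.

\section{The Techniques and Initial Results}
\label{sec:tech}

A \emph{network} acts on an array of $n$ cells. Each of its layers partitions the cells into \emph{comparators} and sorts the contents of every comparator in place. The \emph{depth} is the number of layers. The \emph{arity} is the largest number $|C|$ of cells in a comparator $C$. We ignore comparators with one cell, and the \emph{size} is the sum of $|C|$ over the others. A \emph{wire} is an input of the network or an output of a comparator. The \emph{success probability} is the fraction of the permutations of $\{1,\dots,n\}$ that get sorted. Logarithms are binary unless indicated otherwise.

By the following standard observation, we may also apply fixed permutations to the cells at no cost.

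\begin{lemma}\label{lem:wiring}
A network with fixed permutations before, between and after its layers can be replaced by an ordinary network with the same depth, arity and size, and with at least the same success probability.
\end{lemma}
\begin{proof}
We may assume that some permutation is sorted. Name each wire by the number it carries on this permutation. Every comparator has the same names on its inputs and on its outputs, the latter in increasing order. The outputs of the network are named $1,\dots,n$ in order. Taking the names as cells, we get an ordinary network that differs from the given one only by a permutation of the inputs.
\end{proof}

We use Chv\'atal's networks for small subproblems.

\begin{theorem}[\cite{Chvatal}]\label{thm:chvatal}
For all sufficiently large $k$ and all $N$, there is a network of arity $k$ and depth $O(1+\log_kN)$ that sorts all arrays of length $N$.
\end{theorem}

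We also use Hoeffding's inequality for sampling with or without replacement~\cite{Hoeffding}, and the bounded differences inequality for permutations~\cite{McDiarmid}. The latter concerns a function of one or two independent random permutations of $B$ items that changes by at most 1 under a transposition. Such a function deviates from its mean by $t$ with probability at most $2e^{-\Omega(t^2/B)}$.

A \emph{monotone formula} is a tree with variables in the leaves and arbitrary monotone Boolean functions in the gates. Its size is the number of leaves. Let $L_{d,k}(f)$ be the least size of a monotone formula for $f$ with depth at most $d$ and fan-in at most $k$; constants have size 0. This quantity does not grow when variables are fixed. On Boolean inputs, each output of a comparator is a threshold function. So each output of a network of depth $d$ and arity $k$ has $L_{d,k}\le k^d$.

A \emph{$p$-random restriction} $\rho$ independently leaves each variable free with probability $p$, and otherwise fixes it to a uniformly random bit. Let $N(g)$ be the number of variables on which $g$ depends, and put
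\[
\nu_p(g)=\E\,N(g|_\rho),\qquad e_p(g)=\E\max\{N(g|_\rho)-1,\,0\}.
\]

Both lower bounds rest on \emph{shifting}. If $s$ independent random inputs are all shifted by about $1/\sqrt s$, their joint distribution changes little. So a function of $s$ inputs cannot single out a location with precision better than $1/\sqrt s$. Part (a) of the next lemma is the classical form of this fact. Part (b) is the form that we can iterate.

\begin{lemma}\label{lem:shift}
Let $g$ be a monotone function of $s$ variables. Then:
\begin{itemize}
\item[(a)] for every $p$, a $p$-random restriction leaves $g$ non-constant with probability at most $8p\sqrt s$;
\item[(b)] if $p\le q\le\frac1{4\sqrt s}$, then $e_p(g)\le2(p/q)^2\,\nu_{2q}(g)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that $g$ is non-constant and $p\le q\le\frac1{4\sqrt s}$. Let $y$ be uniform in $[0,1]^s$. An interval $J$ defines a restriction $\rho_J$: the $i$th variable is 0 if $y_i$ is to the left of $J$, is 1 if $y_i$ is to the right of $J$, and is free otherwise. Let $J_u$ have length $p$ and center $\frac12+u$, where $|u|\le q/2$. All these intervals lie in the interval $K$ of length $2q$ and center $\frac12$. The restriction $\rho_{J_0}$ is $p$-random, and $\rho_K$ is $2q$-random.

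Take a restriction with $a$ zeros and $b$ ones. Its probability under $J_u$ is its probability under $J_0$ times $(1+v)^a(1-v)^b$, where $v=2u/(1-p)$ and hence $v^2\le1/(9s)$. The average of this factor over $u$ and $-u$ is at least $(1-v^2)^{(a+b)/2}\ge\frac12$. Therefore, for every nonnegative function $\Psi$ of restrictions,
\begin{equation}\label{eq:shift}
\E\,\Psi(\rho_{J_0})\le\frac2q\,\E\int_{-q/2}^{q/2}\Psi(\rho_{J_u})\,du .
\end{equation}

Switch the variables from 0 to 1 in decreasing order of $y_i$, and let $i^*$ be the variable at which $g$ becomes 1. Then $g|_{\rho_J}$ is non-constant exactly when $y_{i^*}\in J$, and in that case it depends on $i^*$. For fixed $y$, the set of $u$ with $y_{i^*}\in J_u$ has measure at most $p$. Now \eqref{eq:shift} with $q=\frac1{4\sqrt s}$ gives (a) for $p\le\frac1{4\sqrt s}$. For larger $p$ the statement is trivial.

For (b), let $Z$ be the number of variables $i\ne i^*$ such that $g|_{\rho_K}$ depends on $i$ and $|y_i-y_{i^*}|\le p$. The restriction $\rho_{J_u}$ extends $\rho_K$, so $N(g|_{\rho_{J_u}})-1\le Z$. Thus \eqref{eq:shift} gives $e_p(g)\le\frac{2p}q\,\E Z$.

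Condition on $\rho_K$, and suppose that $g|_{\rho_K}$ depends on $N\ge1$ variables. Their values $y_i$ are independent and uniform in $K$. The variable $i^*$ is one of them, and its rank among them is determined by their relative order. This order is independent of the set of values. The gaps between consecutive uniform points are exchangeable. Hence, for any fixed rank, the expected number of points within distance $p$ on one side of the point of that rank is at most $Np/(2q)$. So $\E Z\le(p/q)\,\nu_{2q}(g)$.
\end{proof}

Our first application is the shrinkage theorem.

\begin{theorem}\label{thm:shrink}
If $L_{d,k}(f)\le L$ and $\rho$ is $p$-random, then
\[
\E\,L_{d,k}(f|_\rho)\le1+d^{3/2}\sqrt k\;2^{O(\sqrt{\log L})}\,p^2L .
\]
\end{theorem}
\begin{proof}
Fix a formula for $f$ and write $|g|$ for the size of a subformula $g$. Let $A\ge2$. Let $\Lambda_j$ be the least number such that $e_p(g)\le\Lambda_jp^2|g|$ for all $p$ and all subformulas with $|g|\le A^j$. Clearly $\Lambda_0=0$.

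Take a subformula $g$ of size $s$ with $A^j<s\le A^{j+1}$, and put $q=\frac1{4\sqrt s}$. Let $g_1,\dots,g_r$ be its maximal subformulas of size at most $A^j$. Their sizes add up to $s$. Each of them is a child of a gate of size more than $A^j$, and there are at most $s/A^j$ such gates on each level. So $r\le kds/A^j$.

If $g|_\rho$ depends on a variable, then so does some $g_i|_\rho$. For $p\ge q$ we have $A^{-j/2}\le4p\sqrt A$. By Lemma~\ref{lem:shift}(a) and the Cauchy--Schwarz inequality,
\[
e_p(g)\le\nu_p(g)\le\sum_{i=1}^r\Big(\Lambda_jp^2|g_i|+8p\sqrt{|g_i|}\Big)\le\big(\Lambda_j+32\sqrt{kdA}\big)\,p^2s .
\]
For $p<q$ we apply this bound to $\nu_{2q}(g)$ and use Lemma~\ref{lem:shift}(b). Altogether,
\[
\Lambda_{j+1}\le8\big(\Lambda_j+32\sqrt{kdA}\big).
\]
Choosing $A=2^{\lceil\sqrt{\log L}\rceil}$, we get $e_p(g)\le\Lambda p^2|g|$ for all subformulas, where $\Lambda=\sqrt{kd}\,2^{O(\sqrt{\log L})}$.

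Now simplify the restricted formula from the leaves up. If $N(g|_\rho)\le1$, replace $g$ by a variable or a constant. Otherwise keep the gate. In the subformula below it, substitute 0 for the variables on which $g|_\rho$ does not depend, and absorb the constants into the gates. Then merge those children of the gate that are the same variable. At most $N(g|_\rho)\le2(N(g|_\rho)-1)$ of its children are now leaves, and later steps do not add leaves below it. The depth and the fan-in do not grow. The expected size of the result is at most $1+2\sum_ge_p(g)\le1+2\Lambda p^2dL$.
\end{proof}

\section{Depth}
\label{sec:depth}

\begin{theorem}\label{thm:depth}
Let $k$ be at least a sufficiently large absolute constant, and let $D=\log_kn\ge2$. There is a network with $n$ inputs, arity $k$, success probability at least $1-1/n$ and depth
\[
2D+O\Big(\frac{\log\log k}{\log k}\,D+(1+\log_k\log n)\log D\Big).
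\]
Every network with $n$ inputs, arity $k$ and success probability at least $1/3$ has depth at least
\[
2D-O\Big(\Big(1+\frac{\sqrt{\log n}}{\log k}\Big)\log D\Big).
\]
\end{theorem}

Since $\log_k\log n\le1+\log D$ and $\sqrt{\log n}/\log k\le\sqrt D$, both error terms are $o(D)$ when $k$ and $D$ tend to infinity. When $D$ is bounded and $n$ is large, both are $O(\log D)$. We prove the two bounds in turn.

\paragraph*{Upper bound}
Leighton and Plaxton~\cite{LP} run a butterfly tournament, which ranks most elements approximately, and then insert the exceptional elements. We follow this plan with a $k$-ary tournament. A typical element gains a factor of about $\sqrt k$ in precision per layer, which is the source of the constant 2. To keep this constant, we cannot spend separate time on the exceptional elements. We insert them while the tournament is still running.

Call an arrangement of $1,\dots,n$ \emph{$W$-sorted} if every number $r$ is within distance $W$ of the $r$th cell. Put $\gamma=1+\log_k\log n$.

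\begin{lemma}\label{lem:stage}
There is a constant $C$ with the following property. Let $k\ge C$, let $n$ be a power of two, let $h\ge1$ be an integer, and let $k^{5h}\log n\le W\le n$. Then there is a random network of arity $k$ and depth $2h+O(\gamma)$ that turns every $W$-sorted array, with probability at least $1-n^{-2}$, into a $W'$-sorted array, where
\[
W'=W\,k^{3-h}\,(C\log k)^{2h}\log n .
\]
\end{lemma}

We first derive the upper bound from this lemma. Pad the input to a power of two with dummy elements larger than all the others. Start with $W=n$ and write $w=\log_kW$. While $w\ge100\gamma$, apply the lemma with $h=\lfloor(w-\log_k\log n)/5\rfloor$. This decreases $w$ by at least $(1-\theta)h-3\gamma$, where $\theta=2\log_k(C\log k)\le\frac14$. That is at least $w/10$, so there are $O(\log D)$ applications. Their total depth is at most $\frac{2D}{1-\theta}+O(\gamma\log D)$.

Finally, sort consecutive blocks of length $4\lceil W\rceil$, and then the blocks shifted by half of this length. By Theorem~\ref{thm:chvatal}, this takes depth $O(\gamma)$. For each $r$, the elements that are at most $r$ are mixed with the larger ones only in an interval of at most $2W$ cells. Sorting blocks does not enlarge this interval, and it lies within one block in one of the two rounds. So the array becomes sorted.

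Every input is sorted with probability at least $1-1/n$. By averaging, some outcome of the random choices has this success probability. The wires that carry dummy elements do not depend on the input. We delete them and apply Lemma~\ref{lem:wiring}.

\medskip

The proof of Lemma~\ref{lem:stage} needs an estimate for the tournament. Let $P_i(p)=\Pr[\mathrm{Bin}(k,p)\ge i]$. If the inputs of a $k$-ary comparator are independent with distribution function $F$, then its $i$th output has distribution function $P_i\circ F$. For a word $s=i_1\dots i_t$ over $\{1,\dots,k\}$, let
\[
P_s=P_{i_t}\circ\dots\circ P_{i_1},\qquad Q_s=\{p\in[0,1]:\ n^{-5}\le P_s(p)\le1-n^{-5}\}.
\]
Put $\ell(p)=\ln\frac p{1-p}$ and $\lambda=2\ln k+3$. Measuring amplification on the scale $\ell$ goes back to Moore and Shannon~\cite{MS}.

\begin{lemma}\label{lem:words}
For $0<p<p'<1$, at most $\dfrac{10\,\lambda^t\ln n}{\ell(p')-\ell(p)}$ words $s$ of length $t$ satisfy $[p,p']\subseteq Q_s$.
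\end{lemma}
\begin{proof}
Let $H_s(x)$ be the derivative of $\ell(P_s(x))$ with respect to $\ell(x)$. We have
\[
\ell(P_i(x))=\ln\sum_{j\ge i}\binom kje^{j\ell(x)}-\ln\sum_{j<i}\binom kje^{j\ell(x)} .
\]
So, for $X\sim\mathrm{Bin}(k,x)$,
\[
H_i(x)=\E[X\mid X\ge i]-\E[X\mid X<i]\ge\max\{1,\ i-kx,\ kx-i+1\}.
\]
Hence $\sum_i1/H_i(x)\le\lambda$. By the chain rule, $\sum_s1/H_s(x)\le\lambda^t$ for every $x$.

Let $a=\ell(p')-\ell(p)$, and take integrals over $[p,p']$ with respect to $\ell$. If $[p,p']\subseteq Q_s$, then $\int H_s\le10\ln n$. By the Cauchy--Schwarz inequality, $\int1/H_s\ge a^2/(10\ln n)$. The sum of these integrals over all words is at most $a\lambda^t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Let $B$ be the least power of two that is at least $\min\{8W,n\}$. Split the array into blocks of $B$ consecutive cells.

\medskip\noindent
\textbf{Forming groups with known contents.}
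Let $b$ be the least power of two that is at least $100\ln n$. Shuffle every block at random, cut it into pieces of $b$ cells, and sort every piece. This takes depth $O(\gamma)$. The \emph{lower half} of a block consists of the lower halves of its pieces, and the \emph{upper half} is the rest. A \emph{group} is the upper half of a block together with the lower half of the next block. The two halves left at the ends of the array are groups too. All elements of a group $G$ lie in the set $R_G$ of numbers within distance $W$ of the cells of its blocks. This is an interval of at most $4B$ numbers.

Let $X_G(r)$ be the number of elements of $G$ that are at most $r$. Let $F_G(r)$ be the expectation of $X_G(r)/|G|$ \emph{on the sorted input}. On this input, the probability that an element goes to the upper half of its block is non-decreasing in the element. So $F_G$ is the distribution function of a unimodal distribution on $R_G$.

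We claim that on every $W$-sorted input $\E X_G(r)$ is within 1 of $|G|F_G(r)$. Call the elements that are at most $r$ small. The distribution of $X_G(r)$ depends only on the numbers of small elements in the blocks. These are the same as on the sorted input, unless $r$ is within distance $W$ of a boundary between two blocks. In that case the left block has at most $2W\le B/4$ large elements, the right block has at most $B/4$ small ones, and no other block is mixed. By Hoeffding's inequality, except with probability $ne^{-b/8}\le n^{-11}$, the lower half of the left block is all small and the upper half of the right block is all large. Then only one group is mixed, so all the values $X_G(r)$ are determined by $r$. This holds on the sorted input as well, and the claim follows.

By the bounded differences inequality, with probability $1-O(n^{-3})$ we have
\[
\big|X_G(r)/|G|-F_G(r)\big|=O\big(\sqrt{\log n/B}\big)\quad\text{for all $G$ and $r$.}
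\]

Now shuffle every group. The rest of the network is deterministic. For the analysis, draw $|G|$ independent uniform numbers from $[0,1]$ and attach them, in increasing order, to the elements of $G$ as \emph{labels}. After the shuffle, the wires of $G$ carry independent uniform labels. By the last display and Hoeffding's inequality, there is $\eta=O(\sqrt{\log n/B})=O(k^{-5h/2})$ such that, with probability $1-O(n^{-3})$, every group $G$ has these properties:
\begin{itemize}
\item[(i)] the label of every element $r$ of $G$ is within $\eta$ of $F_G(r)$;
\item[(ii)] for every $p\in[0,1]$, the fraction of labels in $G$ that are at most $p$ is within $\eta$ of $p$.
\end{itemize}

\noindent
\textbf{The tournament.}
Every wire will be \emph{active} or \emph{retired}. The active wires after $t$ layers are divided into classes $(G,s)$, where $s$ is a word of length $t$. Initially each group is one class. In each layer we first retire some wires, as described below. Then we split every class $(G,s)$ into comparators of $k$ wires and retire the leftover, which has fewer than $k$ wires. The $i$th outputs of these comparators form the class $(G,si)$.

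By induction, the class $(G,s)$ has at most $B/k^t$ wires, and their labels are independent with distribution function $P_s$. There will be at most $2h$ layers. Call a run \emph{good} if (i) and (ii) hold and every wire of every class $(G,s)$ has its label in $Q_s$. On every $W$-sorted input, the run is good with probability at least $1-n^{-2}$.

We assign to every wire a \emph{range}. This is an interval that does not depend on the input and contains the element on this wire in every good run. For a wire of class $(G,s)$, the range consists of all $r\in R_G$ such that $F_G(r)$ is within $\eta$ of $Q_{s'}$ for every prefix $s'$ of $s$. So the ranges of active wires only shrink.

\medskip\noindent
\textbf{Few ranges are long.}
Let $\delta$ be even, with $Bk^{-h}\le\delta\le B$, and fix $r$. We claim that, after $t$ layers, the number of active wires whose range contains both $r$ and $r+\delta/2$ is
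\begin{equation}\label{eq:long}
O\Big(\frac{B^2}{k^t\delta}\,\lambda^t\log n+Bk^{-h}\Big).
\end{equation}
Only $O(1)$ groups are involved, so fix one of them. Put $p=F_G(r)$ and $p'=F_G(r+\delta/2)$. Let $\omega$ be the least probability, under $F_G$, of a number in $(r,r+\delta/2]$. By unimodality, all numbers on one of the two sides of this interval have probability at most $\omega$. Hence
\[
p'-p\ge\frac{\delta\omega}2\ge\frac{\delta}{8B}\min\{p,\,1-p'\}.
\]
The two cases are symmetric, so let the minimum be $p$. Put $\phi=k^{-h}$.

Suppose that $p\ge\phi$. Then $p'-p\ge k^{-2h}/8\ge4\eta$, because $k$ is large. Every wire that we count has $Q_s\supseteq[p+\eta,\,p'-\eta]$. The ratio of the ends of this interval is at least $1+\delta/(32B)$. So Lemma~\ref{lem:words} gives the first term of \eqref{eq:long}.

Suppose that $p<\phi$. Then $Q_s$ meets $[0,2\phi]$, so it either contains $[2\phi,4\phi]$ or lies in $[0,4\phi]$. Wires of the first kind are again bounded by Lemma~\ref{lem:words}. Wires of the second kind all carry labels at most $4\phi$ in a good run. By (ii), there are at most $5\phi B$ of them. This proves \eqref{eq:long}.

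\medskip\noindent
\textbf{Inserting the retired wires.}
In the first $h$ layers we retire only leftovers, and retired wires stay idle. Let $m$ be the largest power of two with $4m+2\le k$, so that $m\ge k/10$. For a sufficiently large constant $C_1$, put
\[
\Delta_j=4Bm^{-j},\qquad Y=Bk^{2-h}\lambda^{2h}\log n,\qquad M=C_1^hY .
\]
After $h+j$ layers we maintain the following invariant. Every range has at most $\Delta_j$ numbers, and every interval of $\Delta_j$ numbers meets the ranges of at most $M_j$ retired wires.

Such an interval meets $R_G$ for $O(1)$ groups. In $2h$ layers, these groups produce $O(k^{2h})=O(Y)$ leftover wires. In particular, we can take $M_0=O(Y)$.

Let $\delta=\Delta_{j+1}/4$. If $\delta<2M$, we stop. This happens for some $j\le h$, since $B(10/k)^{h+1}<M$. Otherwise $j<h$, the number $\delta$ is an even divisor of $n$, and $\delta\ge Bk^{-h}$. We then build the next layer as follows.

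Retire all active wires whose ranges have more than $\delta$ numbers. Such a range contains two consecutive multiples of $\delta/2$. If it meets a given interval of $\Delta_j$ numbers, there are $O(k)$ possibilities for this pair. We apply \eqref{eq:long} with $t=h+j$, where $B^2/(k^t\delta)\le Bk^{1-h}$. It shows that every interval of $\Delta_j$ numbers now meets the ranges of at most
\[
M_j'=M_j+O(Y)
\]
retired wires. We will see that one can take $M_{j+1}=8M_j'+O(Y)$. So, by induction, $M_j'=O(8^hY)\le M$.

Cut $\{1,\dots,n\}$ into \emph{segments} of $\delta$ numbers. Fix one good run, on the sorted input, of the layers built so far. The \emph{pivots} of a segment are the active wires that carry its numbers in this run. Every segment has at least $\delta-M\ge M$ pivots, and it meets the ranges of at most $M$ retired wires. So we can give to each retired wire its own pivot from every segment that its range meets. The wire and its pivots form one comparator, of arity at most $4m+2\le k$. All outputs of this comparator are retired. The remaining active wires play the next round of the tournament in the same layer.

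Let $\sigma_1,\dots,\sigma_a$ be the consecutive segments used by such a comparator, and continue this numbering in both directions. The range of the pivot of $\sigma_i$ lies in $\sigma_{i-1}\cup\sigma_i\cup\sigma_{i+1}$. In a good run, the $i$th smallest pivot value therefore lies in the same union. So the $i$th output lies in $\sigma_{i-2}\cup\dots\cup\sigma_{i+1}$, and this also holds for $i=1$ and $i=a+1$. We take this union as its range. It has at most $4\delta=\Delta_{j+1}$ numbers.

An interval of $4\delta$ numbers meets at most 8 of the ranges produced by one such comparator. If it meets any, then its $3\delta$-neighborhood meets the range of the inserted wire. This neighborhood has at most $10\delta\le\Delta_j$ numbers. Adding the new leftovers, we get $M_{j+1}=8M_j'+O(Y)$, as promised.

When we stop, all ranges have at most $\Delta_j=4m\delta<2kM$ numbers. Arrange the wires in the order of the left ends of their ranges. In a good run every element exceeds its left end by less than $\Delta_j$, so the $i$th smallest left end lies in $(i-\Delta_j,\,i]$. Thus the array is $2kM$-sorted. Since $B\le16W$, we have $2kM\le W'$ for a suitable $C$.
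\end{proof}

\paragraph*{Lower bound}
A \emph{middle edge} of $\{0,1\}^n$ is a pair $x\le x'$ of weights $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+1$. A function \emph{cuts} this edge if it is 0 on $x$ and 1 on $x'$.

Given a permutation, mark its $\lfloor n/2\rfloor$ largest entries, and then one more. For a random permutation this gives a uniformly random middle edge. If the permutation is sorted by the network, then so are both ends of the edge. Hence one output of a network with success probability $1/3$ cuts at least a third of the middle edges. It remains to prove the following.

\begin{lemma}\label{lem:edges}
If a monotone formula of depth $d$ and fan-in $k$ cuts at least a third of the middle edges of $\{0,1\}^n$, then $d$ satisfies the lower bound of Theorem~\ref{thm:depth}.
\end{lemma}
\begin{proof}
We may assume that $D\ge32$ and $d\le2D$. Then the formula and all its restrictions have size at most $n^2$. The factor in front of $p^2L$ in Theorem~\ref{thm:shrink} is thus at most $\Lambda=\sqrt k\,2^{O(\sqrt{\log n})}$.

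Suppose that $f$ has $N\ge400$ variables, cuts a fraction $\alpha$ of the middle edges, and has $L_{d,k}(f)=L\le n^2$. The middle edges are split evenly among the $N$ directions, so $L\ge\alpha N$. Put $N'=\lceil\sqrt N\rceil$. We find a restriction with $N'$ free variables that cuts a fraction at least $\alpha/2$ of its middle edges and has
\begin{equation}\label{eq:step}
L_{d,k}=O\big(\Lambda\alpha^{-2}L/N\big).
\end{equation}

Take a $p$-random restriction with $p=20/\sqrt N$. By Chebyshev's inequality, with probability at least $1/2$ it has at most $N/2-2\sqrt N$ zeros and at most that many ones. Condition on this event. Then fix further randomly chosen variables so that exactly $N'$ are free and exactly $\lfloor N/2\rfloor-\lfloor N'/2\rfloor$ are ones. By symmetry, the result is uniform among such restrictions. A random middle edge of the restricted cube is therefore a random middle edge of the original cube. So, with probability at least $\alpha/2$, the restricted function cuts a fraction at least $\alpha/2$. By Theorem~\ref{thm:shrink}, the expected value of its $L_{d,k}$ is $O(1+\Lambda L/N)$. Markov's inequality and the bound $1\le L/(\alpha N)$ give \eqref{eq:step}.

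Apply this step $j=\lfloor\log D\rfloor-4$ times. The numbers of variables $n_0=n,n_1,\dots,n_j$ satisfy $n_i\ge n^{2^{-i}}\ge k^{16}$. The last function has $L_{d,k}\ge2^{-j}n_j/3$. Consequently,
\[
k^d\ \ge\ \frac{n_0n_1\cdots n_j}{\big(2^{O(j)}\Lambda\big)^j}\ \ge\ \frac{n^{2-2^{-j}}}{\big(2^{O(j)}\Lambda\big)^j}.
\]
Take logarithms to base $k$, and note that $2^{-j}D\le32$ and $j\le\log\log n$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:depth}. For constant depth it reads as follows.

\begin{corollary}\label{cor:constant}
Fix $d\ge2$ and let $n$ be sufficiently large. The least arity of a depth-$d$ network with success probability at least $2/3$ is $n^{2/(d+O(\log d))}$, where the implied constant is absolute. The same holds for the least fan-in of a random depth-$d$ circuit of monotone threshold gates that computes majority with probability at least $2/3$ on every input.
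\end{corollary}
\begin{proof}
Apply a network to a randomly permuted Boolean input and take its middle output. This gives a random circuit of the same depth and fan-in. In turn, a random circuit cuts every middle edge with probability at least $1/3$, so one of its outcomes cuts a third of them. It is therefore enough to combine the upper bound of Theorem~\ref{thm:depth} with Lemma~\ref{lem:edges}. Since $k^d\ge n/3$, only bounded $D$ is relevant, and both error terms are $O(\log d)$.
\end{proof}

For circuits, an upper bound of this form also follows from Valiant's amplification~\cite{Valiant}. The new part there is the lower bound.

\section{Size}
\label{sec:size}

\begin{theorem}\label{thm:size}
Let $k\to\infty$ and $k=n^{o(1)}$. For every fixed $0<\alpha<1$, the least size of a network with $n$ inputs, arity $k$ and success probability at least $\alpha$ is $(2+o(1))\,n\log_kn$.
\end{theorem}

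\paragraph*{Upper bound}
A layer has size at most $n$, so we can use the network of Theorem~\ref{thm:depth}.

\paragraph*{Lower bound}
A small network may contain a few very long paths, so its outputs need not have small formulas. We apply shifting along the path of a typical element instead.

Define the \emph{cost} of a network as $\sum_C|C|\log|C|$. Call a sequence of networks \emph{regular} if $n\to\infty$, the arity is $n^{o(1)}$, the size is $o(n\log n)$, and the success probability is bounded away from zero. Call $\kappa\ge0$ \emph{admissible} if every regular sequence has cost at least $(\kappa-o(1))\,n\log n$. The cost is at most $\log k$ times the size, and $n\log_kn=o(n\log n)$. So it suffices to show that 2 is admissible. The number 0 is admissible. We will show that if $\kappa$ is admissible, then so is $\frac23+\frac23\kappa$. The iterates of this map converge to 2.

Take a regular sequence and feed the network with independent standard Gaussians. Fix a large integer $m$ and put
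\[
U=\Big\lfloor\frac{\log n}{3m^2}\Big\rfloor,\qquad H=mU,\qquad S=m^2U .
\]
A \emph{scale} is a multiple of $U$ in $[0,S]$. An \emph{$s$-bucket} is an interval $[a2^{-s},(a+1)2^{-s})$ with integer $a$. Let $\mu_w$ be the distribution of the value on a wire $w$.

Consider one element. Suppose that it visits the wires $w_0,\dots,w_T$ and the comparators $C_1,\dots,C_T$. Let $\beta_s$ be its $s$-bucket. Let $N_t(s)\ge1$ be the number of values from $\beta_s$ that enter $C_t$. Define
\[
c_t=\sum_{u\le t}\log|C_u|,\qquad g_t(s)=\sum_{u\le t}\log N_u(s),\qquad v_t(s)=\log\big(2^s\mu_{w_t}(\beta_s)\big).
\]
Here $c_t$ is the cost paid by the element so far, and $g_t(s)$ is the part of it spent inside the bucket. The quantity $v_t(s)\le s$ measures how well the current wire predicts the bucket.

\begin{lemma}\label{lem:typical}
There is $\varepsilon=o(\log n)$ such that, with probability $1-o(1)$, all but $o(n)$ elements have the following properties for all times $t\le t'$ and all scales $s\le s'$:
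\begin{itemize}
\item[(a)] $v_{t'}(s)-v_t(s)\le(c_{t'}-c_t)-\big(g_{t'}(s)-g_t(s)\big)+\varepsilon$;
\item[(b)] if $c_t\le2s$, then $|v_t(s')-v_t(s)|\le\varepsilon$;
\item[(c)] if $s'\ge s+g_t(s)+U$, then $g_t(s')=0$;
\item[(d)] if the network sorts the input, then $v_T(S)\ge S-\varepsilon$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:pay}
If the network sorts the input, then every element with properties (a)--(d) satisfies $c_T-g_T(S)\ge2S-O(H)$, where the implied constant is absolute.
\end{lemma}

We first finish the proof of the theorem from these lemmas. Once the $S$-buckets of all inputs are given, the $S$-bucket on every wire is determined. The wires of a bucket $\beta$ then form a smaller network $\mathcal N_\beta$, whose $n_\beta$ inputs come in a uniformly random order. If the whole input is sorted, then $\mathcal N_\beta$ sorts its input too. The sum of $c_T$ over all elements is the cost of the network. The sum of $g_T(S)$ is the total cost of the networks $\mathcal N_\beta$.

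Let $\alpha>0$ be a lower bound on the success probability. With probability at least $\alpha/2$, the input is sorted and, in addition, the conditional success probability given the buckets is at least $\alpha/2$. Fix such an input for which the conclusion of Lemma~\ref{lem:typical} holds and all values lie in $[-\log n,\log n]$.

There are $O(n^{1/3}\log n)$ nonempty buckets, and the sizes of their networks add up to $o(n\log n)$. So all but $o(n)$ elements lie in buckets for which $n_\beta\ge n^{2/3}/\log^2n$ and $\mathcal N_\beta$ has size $o(n_\beta\log n)$, uniformly in $\beta$. Any choice of one such network for each $n$ is a regular sequence. Hence each of them has cost at least $(\kappa-o(1))\,n_\beta\log n_\beta$, again uniformly. We always have $c_T\ge g_T(S)$. So Lemma~\ref{lem:pay} shows that the whole network has cost at least
\[
\Big(\frac23-O\Big(\frac1m\Big)+\frac23\kappa-o(1)\Big)\,n\log n .
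\]
As $m$ is arbitrary, $\frac23+\frac23\kappa$ is admissible.

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
The number of scales is constant, so we fix $s\le s'$. Put $z=\sqrt{\log n}$.

\medskip\noindent
\textbf{Property (a).}
For a comparator $C$, let $\mu_C$ be the sum of $\mu_w$ over its inputs. This is also the sum over its outputs. Writing $\beta=\beta_s$, we have
\[
v_t(s)-v_{t-1}(s)=\log\frac{|C_t|}{N_t(s)}+\log\frac{N_t(s)\,\mu_{w_t}(\beta)}{\mu_{C_t}(\beta)}+\log\frac{\mu_{C_t}(\beta)}{|C_t|\,\mu_{w_{t-1}}(\beta)} .
\]
Let $\xi_t$ be the sum of the last two fractions. It is an upper bound on the sum of their logarithms.

Fix $C$ and $\beta$, and sum over the $N$ elements of $\beta$ that pass through $C$. They leave on distinct outputs, so the first of these two fractions contributes at most $N$. The second contributes at most $\mu_C(\beta)=\E N$ in expectation. Summing over $\beta$ and $C$, we see that the expected total of all $\xi_t$ over all elements is at most twice the size. By Markov's inequality, with probability $1-o(1)$ all but $o(n)$ elements have $\sum_t\xi_t=o(\log n)$.

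\medskip\noindent
\textbf{Property (b).}
Fix a wire $w$. Let $X$ be the set of inputs from which some path of cost at most $2s$ leads to $w$. A uniformly random backward walk from $w$ follows a path of cost $c$ with probability $2^{-c}$. So $|X|\le4^s$, and we may assume that $X$ is nonempty.

Let $\mu_w^X(\beta')$ be the probability that $w$ carries an element that comes from $X$ and lies in $\beta'$. Take an $s'$-bucket $\beta'$ inside an $s$-bucket $\beta$, and let $\beta^+$ be the union of $\beta$ and its two neighbors. We claim that
\begin{equation}\label{eq:wegner}
2^{s'}\mu_w^X(\beta')\le2^s\mu_w(\beta^+).
\end{equation}
The argument is in the spirit of Wegner's estimate~\cite{Wegner}. Let $\zeta$ be the component of the input along the unit vector $\mathbf 1_X/\sqrt{|X|}$, and fix the orthogonal component. Then $\zeta$ has the standard Gaussian density $\varphi$. The value on $w$ is a continuous piecewise linear function of $\zeta$. Its slope is $|X|^{-1/2}$ while $w$ carries an element from $X$, and 0 otherwise.

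So the set of $\zeta$ counted by $\mu_w^X(\beta')$ has length at most $2^{-s'}\sqrt{|X|}$. Suppose it is nonempty, and let $\zeta_0$ be the point of its closure nearest to 0. The probability of the set is at most $2^{-s'}\sqrt{|X|}\,\varphi(\zeta_0)$. Put $r=2^{-s}\sqrt{|X|}\le1$. Whenever $|\zeta-\zeta_0|<r$, the value on $w$ lies in $\beta^+$. This event has probability at least $2re^{-1/2}\varphi(\zeta_0)\ge r\varphi(\zeta_0)$. Averaging over the orthogonal component gives \eqref{eq:wegner}.

Now let $\beta'$ and $\beta$ be the buckets of the element on $w$, and consider the chain
\[
2^{s'}\mu_w(\beta')\le2^{z+s'}\mu_w^X(\beta')\le2^{z+s}\mu_w(\beta^+)\le2^{2z+s}\mu_w(\beta)\le2^{3z+s'}\mu_w(\beta').
\]
The second inequality is \eqref{eq:wegner}. For each of the other three, sum over the buckets that violate it. This shows that, with probability $1-O(2^{-z})$, either the element is not from $X$ or the whole chain holds. There are $O(n\log n)$ wires. So the expected number of elements that violate (b) with $\varepsilon=3z$ is $o(n)$.

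\medskip\noindent
\textbf{Property (c).}
The size is $o(n\log n)$, so all but $o(n)$ elements have $T\le\log n$. Fix $t\le\log n$, an element, its $s$-bucket $\beta$, and the values of all other elements. The wires that carry values from $\beta$ are now fixed. Hence so is the number of such outputs at every comparator. A random forward walk on these wires follows a path of $t$ steps with probability $2^{-g_t(s)}$. So at most $2^{s'-s-U}$ of the possible paths of our element have $g_t(s)\le s'-s-U$.

Along a given path the element meets a fixed set of values. It follows the path exactly when its own value lies in a certain interval, and none of the values it meets lies inside this interval. So $g_t(s')>0$ is possible only within distance $2^{-s'}$ of an end of the interval. The bad values therefore occupy at most a $2^{1-U}$ fraction of $\beta$. Summing over $\beta$ and $t$, the element violates (c) at some $t\le\log n$ with probability $O(2^{-U}\log n)=o(1)$.

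\medskip\noindent
\textbf{Property (d).}
With probability $1-o(1)$, for every $r$ between $n/\log n$ and $n-n/\log n$, the $r$th smallest input is within $n^{-1/2+o(1)}<2^{-S}$ of the Gaussian quantile of level $r/n$. It then lies in one of three $S$-buckets determined by $r$. Let $w$ be the $r$th output wire. The probability that its value lies in one of these three buckets, and that this bucket has $\mu_w$-measure below $2^{-z}$, is at most $3\cdot2^{-z}$. This gives (d) with $\varepsilon=z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Take $n$ so large that $\varepsilon\le U$ and $\log|C|\le U$ for every comparator. Let $\tau$ be the last time with $c_\tau\le2S$ and $g_\tau(S)=0$. For $t\le\tau$, put
\[
f_t=c_t-v_t(S).
\]
By (a) and (d),
\[
c_T-g_T(S)\ge c_\tau+v_T(S)-v_\tau(S)-U\ge S+f_\tau-2U .
\]
So we have to show that $f_\tau\ge S-O(H)$.

Applying (b) to the least scale that is at least $c_t/2$, we get $v_t(S)\le c_t/2+2U$. That is,
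\begin{equation}\label{eq:half}
f_t\ge c_t/2-2U .
\end{equation}

For $t\le\tau$, let $a_t$ be the least scale $s$ with $c_t\le2s$ and $g_t(s)=0$. We claim that
\begin{equation}\label{eq:front}
a_\tau\le f_\tau+O(H).
\end{equation}
Take $t<t'\le\tau$ with $c_{t'}-c_t\le2H$. Let $s$ be the least scale with $s\ge a_t$ and $c_{t'}\le2s$. Then $g_t(s)=0$, and (b) applies to $s$ at both times. So (a) gives $f_{t'}\ge f_t+g_{t'}(s)-3U$. On the other hand, (c) and $a_{t'}\le S$ give $a_{t'}\le s+g_{t'}(s)+2U$. By \eqref{eq:half}, $s\le\max\{a_t,\,f_t+H+3U\}$. Therefore
\[
a_{t'}-f_{t'}\le\max\{a_t-f_t,\ H+3U\}+5U .
\]
We have $a_0-f_0\le2U$. Since $c_\tau\le2mH$, we can pass from time 0 to time $\tau$ in at most $2m+1$ such steps. As $mU=H$, this proves \eqref{eq:front}.

There are three cases left. If $\tau=T$, then (d) and the bound $v_T(S)\le c_T/2+2U$ give $c_\tau\ge2S-6U$. If $c_{\tau+1}>2S$, then $c_\tau\ge2S-U$. In both cases \eqref{eq:half} yields $f_\tau\ge S-O(U)$. Otherwise $g_{\tau+1}(S)>0$. Since $g_{\tau+1}(a_\tau)\le\log|C_{\tau+1}|\le U$, property (c) forces $S<a_\tau+2U$. Then \eqref{eq:front} yields $f_\tau\ge S-O(H)$.
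\end{proof}

\end{document}
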